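\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}_\varepsilon}
\newcommand{\cF}{\mathcal{F}_\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\large\bf A short proof of the desingularization of steady vortices\\ for the lake equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
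Cao, Zhan and Zou proved that the lake equations have steady solutions with prescribed circulation and a general vorticity function which concentrate at the deepest points of the lake. We give a short, self-contained proof that needs no truncation of the vorticity and no rearrangement inequality. One pointwise bound for the stream function, obtained from Young's inequality, leads to the existence, amplitude, location and size of the vortex. The same argument covers deepest points inside the lake and on the shore. In the second case it also gives the exact order of the diameter of the core.

\medskip
\noindent\textbf{Keywords:} Lake equations; Steady vortices; Desingularization; Variational method; Young's inequality
\end{abstract}

\section{Introduction}

The lake equations model the depth-averaged motion of an ideal fluid in a basin $D\subset\R^2$ of depth $b(x)>0$; see \cite{CHL}. A steady flow with velocity $\mathbf v$ and pressure $P$ satisfies
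\begin{equation}\label{lake}
\dv(b\mathbf v)=0,\quad (\mathbf v\cdot\nabla)\mathbf v=-\nabla P\quad\text{in }D,
\qquad b\mathbf v\cdot\mathbf n=0\quad\text{on }\partial D,
\end{equation}
where $\mathbf n$ is the outer normal. Suppose that $\psi$ is constant on $\partial D$ and solves
\begin{equation}\label{pde}
\mathcal L\psi:=-\frac1b\dv\frac{\nabla\psi}{b}=\frac1{\eps^2}f(\psi),
\end{equation}
and let $F(s)=\int_0^sf$. Then $\mathbf v=b^{-1}(\partial_2\psi,-\partial_1\psi)$ and $P=-\eps^{-2}F(\psi)-|\mathbf v|^2/2$ solve \eqref{lake}, with potential vorticity $\zeta=b^{-1}\operatorname{curl}\mathbf v=\mathcal L\psi$. The desingularization problem asks for solutions whose vorticity concentrates at a point as $\eps\to0^+$.

For $f(s)=s_+^p$ with $p>1$, such solutions were found by de Valeriola and Van Schaftingen \cite{DV}, and solutions with several vortices by Cao and Liu \cite{CL}. Dekeyser \cite{De1,De2} maximized the energy over rearrangement classes, a method in which $f$ cannot be chosen in advance. Cao, Zhan and Zou \cite{CZZ}, following the treatment of the Euler equations by Cao, Wang and Zhan \cite{CWZ}, prescribed both the circulation and $f$. Their hypotheses, which we keep, are these:
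\begin{itemize}
\item[(H1)] $f\in C(\R)$ vanishes on $(-\infty,0]$ and increases strictly on $(0,\infty)$;
\item[(H2)] $F(s)\le\vartheta_0\,sf(s)$ for all $s\ge0$, with a fixed $\vartheta_0\in(0,1)$;
\item[(H3)] $f(s)e^{-\tau s}\to0$ as $s\to+\infty$, for each $\tau>0$.
\end{itemize}
The aim of this paper is to give a simpler proof of their two main theorems.

Throughout, $D$ is a bounded simply connected Lipschitz domain, and $b\in C^\alpha(\bar D)\cap C^1_{\rm loc}(D)$, with $0<\alpha<1$, is positive in $D$. We write $B_r(x)$ for the open disc of center $x$ and radius $r$, $\ln_+t=\ln\max\{t,1\}$, and
\begin{gather*}
d\nu=b\,dx,\qquad \bar b=\sup_Db,\qquad d(x)=\dist(x,\partial D),\\
\cS=\{x\in\bar D: b(x)=\bar b\},\qquad \cS_\delta=\{x\in D:\dist(x,\cS)<\delta\}.
\end{gather*}
The next two definitions are those used in \cite{CZZ}; the second comes from \cite{De2}.

\begin{definition}\label{defK}
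Let $H(D)$ be the Hilbert space obtained by completing $C_c^\infty(D)$ for $\langle u,v\rangle_H=\int_Db^{-2}\nabla u\cdot\nabla v\,d\nu$. For $\zeta\in L^p(D,\nu)$ with $p>1$, we denote by $\cK\zeta$ the element of $H(D)$ such that $\langle\cK\zeta,v\rangle_H=\int_D\zeta v\,d\nu$ for all $v\in H(D)$.
\end{definition}

\begin{definition}\label{defcont}
Let $G$ be the Dirichlet Green function of $-\Delta$ in $D$. We call $(D,b)$ a \emph{continuous lake} if there is a bounded continuous $R:D\times D\to\R$ such that, for all $\zeta$ as above,
\begin{equation}\label{rep}
\cK\zeta(x)=\int_DK(x,y)\zeta(y)\,d\nu(y),\qquad K(x,y):=b(x)G(x,y)+R(x,y).
\end{equation}
\end{definition}

The first result is \cite[Theorem 1.3]{CZZ}.

\begin{theorem}\label{thm1}
Assume that $(D,b)$ is a continuous lake with $\cS\cap D\ne\varnothing$, that $f$ satisfies {\rm(H1)--(H3)}, and that $\kappa>0$. For every sufficiently small $\eps>0$ there is a pair $(\psi^\eps,\zeta^\eps)$ such that the following hold.
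\begin{itemize}
\item[\rm(i)] $\psi^\eps\in W^{2,p}_{\rm loc}(D)$ for all $1<p<\infty$, and $\mathcal L\psi^\eps=\zeta^\eps$ a.e.\ in $D$.
\item[\rm(ii)] There is $\mu^\eps>0$ with
\begin{equation}\label{form}
\psi^\eps=\cK\zeta^\eps-\mu^\eps,\qquad \zeta^\eps=\frac1{\eps^2}f(\psi^\eps),\qquad\int_D\zeta^\eps\,d\nu=\kappa,
\end{equation}
and $\mu^\eps=\frac{\kappa\bar b}{2\pi}\ln\frac1\eps+O(1)$ as $\eps\to0^+$.
\item[\rm(iii)] For constants $\eta>0$ and $L_0>1$ independent of $\eps$,
\[
\dist(\supp\zeta^\eps,\partial D)>\eta,\qquad\diam(\supp\zeta^\eps)\le L_0\eps.
\]
Given $\delta>0$, we have $\supp\zeta^\eps\subset\cS_\delta$ once $\eps$ is small enough.
\item[\rm(iv)] Extend $\zeta^\eps$ by zero to $\R^2$ and put
\[
X^\eps=\frac{\int x\,\zeta^\eps(x)\,dx}{\int\zeta^\eps(x)\,dx},\qquad\xi^\eps(x)=\eps^2\zeta^\eps(X^\eps+\eps x).
\]
All weak accumulation points of $\xi^\eps$ in $L^2(\R^2)$ as $\eps\to0^+$ are radially nonincreasing.
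\end{itemize}
\end{theorem}

The second result is a sharper form of \cite[Theorem 1.4]{CZZ}.

\begin{theorem}\label{thm2}
Replace the assumption $\cS\cap D\neq\varnothing$ by $\cS\subset\partial D$. Then the conclusions of Theorem \ref{thm1} hold, except that the estimates for $\mu^\eps$ and for the distance to the boundary become
\[
\mu^\eps=\frac{\kappa\bar b}{2\pi}\ln\frac1\eps+O\Big(\ln\ln\frac1\eps\Big),\qquad
\dist(\supp\zeta^\eps,\partial D)>\eta\Big(\ln\frac1\eps\Big)^{-1/\alpha}.
\]
Moreover $c\,\eps\le\diam(\supp\zeta^\eps)\le L_0\eps$ with $c>0$ independent of $\eps$. In particular,
\[
\lim_{\eps\to0^+}\frac{\ln\diam(\supp\zeta^\eps)}{\ln\eps}=1.
\]
\end{theorem}

The last limit is the size estimate in \cite[Theorem 1.4]{CZZ}. A remark in that paper gives the upper bound $C\eps(\ln\frac1\eps)^{2/\alpha}$, and Theorem \ref{thm2} removes the logarithm.

We now describe the method. By (H1) and (H2), $f$ is unbounded, since otherwise $F(s)/(sf(s))\to1$ as $s\to\infty$. So $f$ is a bijection of $[0,\infty)$, and $F_*(t)=\int_0^tf^{-1}$ is a finite, nonnegative, convex function of $t\ge0$. Young's inequality says that
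\begin{equation}\label{young}
st\le F(s)+F_*(t)\quad(s\in\R,\ t\ge0),\qquad\text{with equality if }t=f(s).
\end{equation}
As in \cite{CWZ,CZZ}, we maximize a functional that goes back to Berestycki and Brezis \cite{BB}:
\[
\cE=E-\cF,\qquad E(\zeta)=\frac12\int_D\zeta\,\cK\zeta\,d\nu,\qquad\cF(\zeta)=\frac1{\eps^2}\int_DF_*(\eps^2\zeta)\,d\nu.
\]
In \cite{CWZ,CZZ} this is done under an auxiliary constraint $\zeta\le\Lambda\eps^{-2}$. The constraint adds a patch term to the equation, which is removed by estimating the energy in the core and following the dependence of the bounds on $\Lambda$. In \cite{CZZ}, further energy expansions locate the vortex, and (iv) is deduced from Riesz's rearrangement inequality and a lemma of Burchard and Guo \cite{BG}. The boundary case needs a second, finer series of estimates.

We impose no such constraint, and compare the stream function directly with
\begin{equation}\label{W}
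W_\eps(x)=\frac{\kappa\,b(x)}{2\pi}\ln_+\frac{d(x)}\eps,\qquad M_\eps=\max_{\bar D}W_\eps .
\end{equation}
Young's inequality bounds $\cK\zeta$ by $W_\eps+\cF(\zeta)/\kappa+C$, with a nonnegative term $T_\eps\zeta$ to spare which measures how far $\zeta$ is spread out. For a maximizer this becomes
\[
\psi^\eps+(M_\eps-W_\eps)+T_\eps\zeta^\eps\le C .
\]
In the vortex core all three terms are nonnegative, so each is bounded. The three bounds give, in order, the amplitude, the location and the diameter of the vortex. Part (iv) is then a consequence of the limit equation. The position of $\cS$ matters only at the end, when we evaluate $M_\eps$.

Several ingredients are known. The replacement $\zeta\mapsto\tilde\zeta$ in Lemma \ref{exist} is one step of an energy-increasing iteration of the kind used in \cite{BB} and by Eydeland and Turkington \cite{ET}. Controlling a logarithmic interaction by a convex functional is standard in the mean field theory of vortices \cite{CLMP}. The argument with two intersecting discs in Lemma \ref{core} follows Turkington \cite{Tur}. Lemma \ref{sym} is an instance of the method of moving planes \cite{GNN}, applied to an integral equation as in \cite{CLO}; see \cite{CCV,Fr} for closely related symmetry results. We prove all of these steps, and quote only textbook facts about conformal maps, elliptic regularity and weak compactness.

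Section 2 contains the estimates, which hold for any $\cS$, and the proof of Theorem \ref{thm1}. In Section 3 we deduce Theorem \ref{thm2} from the same estimates.

\section{Proof of Theorem \ref{thm1}}

No assumption on $\cS$ is made before Subsection \ref{end1}. We take $0<\eps<1$. Constants $C$ depend only on $D,b,f,\kappa$, and constants $C_r$ may also depend on $r$.

\subsection{Variational problem}

The admissible class is
\[
\cA=\Big\{\zeta\in L^\infty(D):\ \zeta\ge0,\ \int_D\zeta\,d\nu=\kappa\Big\}.
\]
We need to know the kernel only up to a bounded error.

\begin{lemma}\label{kernel}
For distinct $x,y\in D$,
\[
\Big|K(x,y)-\frac{b(x)}{2\pi}\ln_+\frac{d(x)}{|x-y|}\Big|\le C.
\]
\end{lemma}

\begin{proof}
Let $\phi$ map the unit disc conformally onto $D$ with $\phi(0)=x$, and write $y=\phi(w)$. Then $2\pi G(x,y)=\ln(1/|w|)$. Put $\rho=d(x)/|x-y|$. The Schwarz lemma for $\phi^{-1}$ on $B_{d(x)}(x)$ gives $1/|w|\ge\max\{1,\rho\}$. Koebe's growth and one-quarter theorems \cite[Chapter 2]{Du} state that
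\[
|x-y|\le|\phi'(0)|\frac{|w|}{(1-|w|)^2},\qquad|\phi'(0)|\le4d(x).
\]
Hence $1/|w|\le2+4\rho\le6\max\{1,\rho\}$. Thus $0\le2\pi G(x,y)-\ln_+\rho\le\ln6$, and the claim follows because $b$ and $R$ are bounded.
\end{proof}

In particular $K$ is bounded below and square integrable, so $\cK$ is compact on $L^2(D,\nu)$. For bounded $\zeta$, formula \eqref{rep} defines a bounded continuous function on $D$, and we always use this representative of $\cK\zeta$. By Definition \ref{defK}, $\cK$ is symmetric and $E(\zeta)=\frac12\|\cK\zeta\|_H^2>0$ for every nonzero $\zeta\in L^2(D,\nu)$.

Part (a) of the next lemma is the main estimate of the paper. For $\zeta\in\cA$ and $x\in D$ set
\[
T_\eps\zeta(x)=\frac{b(x)}{2\pi}\int_D\ln_+\frac{\min\{|x-y|,d(x)\}}{\eps}\,\zeta(y)\,d\nu(y)\ \ge0 .
\]

\begin{lemma}\label{pot}
Let $\zeta\in\cA$.
\begin{itemize}
\item[\rm(a)] Everywhere in $D$,
\begin{equation}\label{upper}
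\cK\zeta+T_\eps\zeta\le W_\eps+\frac1\kappa\cF(\zeta)+C.
\end{equation}
\item[\rm(b)] If $z\in D$, $r\ge1$ and $\zeta$ vanishes outside $B_{r\eps}(z)$, then $\cK\zeta\ge W_\eps(z)-C_r$ in $D\cap B_{r\eps}(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For all $\ell,d>0$,
\[
\ln_+\frac d\ell+\ln_+\frac{\min\{\ell,d\}}\eps\le\ln_+\frac d\eps+\ln_+\frac\eps\ell .
\]
This is clear if $\ell\ge d$, and for $\ell<d$ it reduces to $\ln(d/\eps)\le\ln_+(d/\eps)$. Take $\ell=|x-y|$ and $d=d(x)$, and integrate against $\zeta\,d\nu$. By Lemma \ref{kernel},
\[
\cK\zeta(x)+T_\eps\zeta(x)\le W_\eps(x)+\frac1\kappa\int_Da\ln_+\frac\eps{|x-y|}\,\zeta(y)\,d\nu(y)+C,\qquad a:=\frac{\kappa\bar b}{2\pi}.
\]
Apply \eqref{young} with $s=a\ln_+(\eps/|x-y|)$ and $t=\eps^2\zeta(y)$, and substitute $y=x+\eps y'$ in the term containing $F$. This gives
\[
\int_Da\ln_+\frac\eps{|x-y|}\,\zeta(y)\,d\nu(y)\le\cF(\zeta)+\bar b\int_{B_1(0)}F\Big(a\ln\frac1{|y'|}\Big)dy'.
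\]
By (H3), $F(s)\le Ce^{s/a}$. So the last integrand is at most $C/|y'|$, and \eqref{upper} follows.

(b) Let $x,y\in D\cap B_{r\eps}(z)$. Since $d$ and $\ln_+$ are $1$-Lipschitz,
\[
\ln_+\frac{d(x)}{|x-y|}\ge\ln_+\frac{d(x)}\eps-\ln(2r)\ge\ln_+\frac{d(z)}\eps-r-\ln(2r).
\]
Also $|b(x)-b(z)|\ln_+(d(z)/\eps)\le C(r\eps)^\alpha\ln_+(\diam D/\eps)\le C_r$. Lemma \ref{kernel} now gives $K(x,y)\ge W_\eps(z)/\kappa-C_r$, and we integrate against $\zeta\,d\nu$.
\end{proof}

Integrating \eqref{upper} against $\frac12\zeta\,d\nu$, we find that every $\zeta\in\cA$ satisfies
\begin{equation}\label{coercive}
\cE(\zeta)\le\frac\kappa2M_\eps-\frac12\cF(\zeta)+C.
\end{equation}

\begin{lemma}\label{exist}
The functional $\cE$ has a maximizer in $\cA$. Each maximizer $\zeta^\eps$ satisfies \eqref{form} for some $\mu^\eps\in\R$, and $(\psi^\eps,\zeta^\eps)$ has property {\rm(i)} of Theorem \ref{thm1}.
\end{lemma}

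\begin{proof}
Let $\zeta\in\cA$. As $\cK\zeta$ is bounded, the intermediate value theorem gives $\mu\in\R$ such that
\[
\tilde\zeta:=\eps^{-2}f(\psi)\in\cA,\qquad\text{where }\psi:=\cK\zeta-\mu .
\]
Expand the quadratic form $E$ about $\zeta$ and use $\int_D(\tilde\zeta-\zeta)\,d\nu=0$:
\[
\cE(\tilde\zeta)-\cE(\zeta)=E(\tilde\zeta-\zeta)+\Big[\int_D\psi\tilde\zeta\,d\nu-\cF(\tilde\zeta)\Big]-\Big[\int_D\psi\zeta\,d\nu-\cF(\zeta)\Big].
\]
By \eqref{young}, the first bracket equals $\eps^{-2}\int_DF(\psi)\,d\nu$ and the second is no larger. Therefore
\begin{equation}\label{ascent}
\cE(\tilde\zeta)\ge\cE(\zeta)+E(\tilde\zeta-\zeta).
\end{equation}
If $\zeta$ is a maximizer, this forces $\tilde\zeta=\zeta$, which is \eqref{form}.

The same inequality gives existence. From $\tilde\zeta\in\cA$ we get $f(\inf\psi)\,\nu(D)\le\kappa\eps^2$, so
\begin{equation}\label{osc}
\sup\psi\le f^{-1}\big(\kappa\eps^2/\nu(D)\big)+2\|\cK\zeta\|_\infty .
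\end{equation}
Fix $\eps$ and let $(\zeta_n)$ be a maximizing sequence. By \eqref{coercive}, $\cF(\zeta_n)$ is bounded. By \eqref{upper} and $K\ge-C$, so is $\|\cK\zeta_n\|_\infty$. Then \eqref{ascent} and \eqref{osc} show that $(\tilde\zeta_n)$ is a maximizing sequence which is bounded in $L^\infty(D)$. A subsequence converges weakly in $L^2(D,\nu)$ to an element of $\cA$. Now $E$ is weakly sequentially continuous because $\cK$ is compact, and $\cF$ is weakly lower semicontinuous by convexity and Fatou's lemma. So the limit is a maximizer.

Finally, $\psi^\eps$ is a weak solution of $-\dv(b^{-1}\nabla\psi^\eps)=b\zeta^\eps\in L^\infty(D)$, and $b^{-1}$ is locally Lipschitz. Hence $\psi^\eps\in W^{2,2}_{\rm loc}(D)$ and the equation holds a.e.\ \cite[Theorem 8.8]{GT}. By Sobolev's embedding, $-\Delta\psi^\eps=b^2\zeta^\eps-b^{-1}\nabla b\cdot\nabla\psi^\eps$ lies in $L^p_{\rm loc}(D)$ for all $p<\infty$. The Calder\'on--Zygmund theorem \cite[Theorem 9.9]{GT} gives (i).
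\end{proof}

\subsection{Limiting behavior}

From now on $\zeta^\eps$ is any maximizer, $\mu^\eps$ and $\psi^\eps$ are as in \eqref{form}, and $\eps$ is small. We first look at the points where $W_\eps$ is nearly maximal. It is clear from \eqref{W} that
\begin{equation}\label{Wbounds}
W_\eps(x)\le\frac{\kappa\,b(x)}{2\pi}\ln\frac1\eps+C,\qquad W_\eps(x)\le\frac{\kappa\bar b}{2\pi}\ln_+\frac{d(x)}\eps .
\end{equation}

\begin{lemma}\label{near}
Fix $A\ge0$. As $\eps\to0^+$, we have $b\to\bar b$ and $d/\eps\to\infty$ uniformly on the set $\{x\in\bar D:W_\eps(x)\ge M_\eps-A\}$.
\end{lemma}

\begin{proof}
For each fixed $z\in D$, $W_\eps(z)/\ln\frac1\eps\to\kappa b(z)/2\pi$. Hence $M_\eps\ge\big(\frac{\kappa\bar b}{2\pi}-o(1)\big)\ln\frac1\eps$. The two claims now follow from the two inequalities in \eqref{Wbounds}.
\end{proof}

\begin{lemma}\label{main}
We have $|\mu^\eps-M_\eps|\le C$ and
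\begin{equation}\label{master}
\psi^\eps+(M_\eps-W_\eps)+T_\eps\zeta^\eps\le C\quad\text{in }D.
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be a maximum point of $W_\eps$, and let $B=B_\eps(z)$. By Lemma \ref{near}, $B\subset D$ and $\nu(B)/\eps^2\to\pi\bar b$. Let $\zeta_0\in\cA$ equal $\kappa/\nu(B)$ on $B$ and zero elsewhere. Then $\cF(\zeta_0)\le C$, and Lemma \ref{pot}(b) gives
\[
\cE(\zeta^\eps)\ge\cE(\zeta_0)\ge\frac\kappa2M_\eps-C .
\]
Comparing with \eqref{coercive}, we obtain
\begin{equation}\label{EF}
\cF(\zeta^\eps)\le C,\qquad|2E(\zeta^\eps)-\kappa M_\eps|\le C.
\end{equation}
By (H2) and the equality in \eqref{young}, $0\le(1-\vartheta_0)\,sf(s)\le F_*(f(s))$ for all $s\in\R$. Therefore
\[
0\le2E(\zeta^\eps)-\kappa\mu^\eps=\int_D\psi^\eps\zeta^\eps\,d\nu\le\frac{\cF(\zeta^\eps)}{1-\vartheta_0}\le C,
\]
and so $|\mu^\eps-M_\eps|\le C$. Inserting $\cK\zeta^\eps=\psi^\eps+\mu^\eps$ and $\cF(\zeta^\eps)\le C$ in \eqref{upper} yields \eqref{master}.
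\end{proof}

\begin{lemma}\label{core}
There are constants $c>0$ and $L_0>1$, independent of $\eps$, such that
\begin{equation}\label{three}
\psi^\eps\le C\ \text{ in }D,\qquad W_\eps\ge M_\eps-C\ \text{ on }\supp\zeta^\eps,\qquad c\,\eps\le\diam(\supp\zeta^\eps)\le L_0\eps .
\end{equation}
For each $\delta>0$, $\supp\zeta^\eps\subset\cS_\delta$ when $\eps$ is small enough.
\end{lemma}

\begin{proof}
The last two terms on the left of \eqref{master} are nonnegative, so $\psi^\eps\le C$. On the open set $\Omega=\{\psi^\eps>0\}$, whose closure is $\supp\zeta^\eps$, we also get $M_\eps-W_\eps\le C$ and $T_\eps\zeta^\eps\le C$. As $W_\eps$ is continuous on $\bar D$, the second claim in \eqref{three} follows. By Lemma \ref{near}, $b\to\bar b$ and $d/\eps\to\infty$ uniformly on $\supp\zeta^\eps$. This gives $\supp\zeta^\eps\subset\cS_\delta$, since $b<\bar b$ on the compact set $\{x\in\bar D:\dist(x,\cS)\ge\delta\}$.

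Let $x\in\Omega$ and fix $L>1$. For small $\eps$ we have $b(x)\ge\bar b/2$ and $d(x)\ge L\eps$, and hence
\[
\frac{\bar b\ln L}{4\pi}\int_{D\setminus B_{L\eps}(x)}\zeta^\eps\,d\nu\le T_\eps\zeta^\eps(x)\le C .
\]
Here $C$ does not depend on $L$, so we can choose $L$ to make the integral less than $\kappa/2$. Then each disc $B_{L\eps}(x)$ with $x\in\Omega$ carries more than half of the circulation. Any two of these discs must meet, so $\diam\Omega\le2L\eps$. The lower bound on the diameter follows from $\kappa\le\eps^{-2}f(C)\,\nu(\Omega)$.
\end{proof}

It remains to find the shape of the vortex. We use the following symmetry lemma.

\begin{lemma}\label{sym}
Let $\xi\in L^\infty(\R^2)$ be nonnegative and compactly supported, with $\int\xi\,dx>0$ and $\int x\,\xi\,dx=0$. Put $U(x)=-\int\ln|x-y|\,\xi(y)\,dy$. If $\xi=g(U)$ a.e.\ for a continuous nondecreasing function $g$, then $\xi$ is radially nonincreasing.
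\end{lemma}

\begin{proof}
Since $U\in C^1(\R^2)$, we may take $\xi=g(U)$ everywhere, and then $\xi$ is continuous. Fix a unit vector $e$. For $\lambda>0$ let $\Pi_\lambda=\{x\cdot e>\lambda\}$, let $x^\lambda=x-2(x\cdot e-\lambda)e$ be the reflection of $x$ in $\partial\Pi_\lambda$, and put $w_\lambda(x)=\xi(x^\lambda)-\xi(x)$. The set
\[
I=\{\lambda>0:\ w_\lambda\ge0\text{ in }\Pi_\lambda\}
\]
is closed in $(0,\infty)$ and contains all large $\lambda$. We show that it is open.

Let $\lambda\in I$. Then $w_\lambda\not\equiv0$ in $\Pi_\lambda$, because the center of mass of $\xi$ does not lie on $\partial\Pi_\lambda$. Folding the integrals for $U$ and $\partial_eU$ onto $\Pi_\lambda$, we find
\begin{align*}
U(x^\lambda)-U(x)&=\int_{\Pi_\lambda}\ln\frac{|x-y^\lambda|}{|x-y|}\,w_\lambda(y)\,dy>0&&(x\in\Pi_\lambda),\\
-\partial_eU(x)&=\int_{\Pi_\lambda}\frac{y\cdot e-\lambda}{|x-y|^2}\,w_\lambda(y)\,dy>0&&(x\in\partial\Pi_\lambda).
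\end{align*}
The function $q(x,\sigma)=-\int_0^1\partial_eU\big(x+t(x^\sigma-x)\big)\,dt$ is jointly continuous, and
\[
U(x^\sigma)-U(x)=2(x\cdot e-\sigma)\,q(x,\sigma).
\]
The two inequalities above say that $q(\cdot,\lambda)>0$ on $\overline{\Pi_\lambda}$. Since $\supp\xi$ is compact, $q(\cdot,\sigma)>0$ on $\supp\xi\cap\overline{\Pi_\sigma}$ for all $\sigma$ near $\lambda$. As $g$ is nondecreasing, $w_\sigma\ge0$ on this set. On the rest of $\Pi_\sigma$ we have $\xi=0$, so $w_\sigma\ge0$ there too. Thus $I$ is open, and $I=(0,\infty)$ for every $e$.

If $|x|>|x'|$, take $e=(x-x')/|x-x'|$ and $\lambda=\frac12(x+x')\cdot e>0$. Then $x\in\Pi_\lambda$ and $x^\lambda=x'$, so $\xi(x)\le\xi(x')$. By continuity this also holds when $|x|=|x'|$, which proves the lemma.
\end{proof}

\begin{lemma}\label{shape}
Every sequence $\eps_j\to0^+$ has a subsequence along which $\xi^\eps$ converges strongly in $L^2(\R^2)$ to a radially nonincreasing function.
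\end{lemma}

\begin{proof}
Put $\Psi^\eps(x)=\psi^\eps(X^\eps+\eps x)$ and $b_\eps(x)=b(X^\eps+\eps x)$. The point $X^\eps$ lies in the convex hull of $\supp\zeta^\eps$, so it is within $L_0\eps$ of every point of the support. Thus $\supp\xi^\eps\subset\overline{B_{L_0}(0)}$.

Fix $r>0$ and pick $z^\eps\in\supp\zeta^\eps$. The disc $B_{(r+L_0)\eps}(z^\eps)$ contains both $\supp\zeta^\eps$ and $B_{r\eps}(X^\eps)$. By \eqref{three} and Lemma \ref{near}, it lies in $D$ for small $\eps$, and $b_\eps\to\bar b$ uniformly on $B_r(0)$. Lemmas \ref{pot}(b), \ref{main} and \ref{core} give
\[
C\ge\Psi^\eps\ge W_\eps(z^\eps)-\mu^\eps-C_r\ge-C_r\quad\text{in }B_r(0).
\]
In the same disc,
\begin{equation}\label{scaled}
-\dv(b_\eps^{-1}\nabla\Psi^\eps)=b_\eps\xi^\eps,\qquad\xi^\eps=f(\Psi^\eps).
\end{equation}
Testing with $\varphi^2\Psi^\eps$, where $\varphi$ is a cut-off function, shows that $\Psi^\eps$ is bounded in $H^1(B_{r/2}(0))$. As $r$ is arbitrary, a subsequence converges weakly in $H^1_{\rm loc}(\R^2)$ and a.e.\ to some $\Psi\le C$. By dominated convergence, $\xi^\eps\to\xi:=f(\Psi)$ in $L^2(\R^2)$. The limit is bounded and compactly supported, with $\int\xi\,dx=\kappa/\bar b$ and $\int x\,\xi\,dx=0$. From \eqref{scaled} we get $-\Delta\Psi=\bar b^2\xi$ in $\R^2$.

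Let $U$ be as in Lemma \ref{sym}. The function $\Psi-\frac{\bar b^2}{2\pi}U$ is harmonic in $\R^2$ and bounded above by $C\ln(2+|x|)$. By the one-sided Liouville theorem it is a constant $c_0$. Hence $\xi=f\big(\frac{\bar b^2}{2\pi}U+c_0\big)$, and Lemma \ref{sym} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{end1}

\begin{proof}
Lemma \ref{exist} gives (i) and \eqref{form}. Lemma \ref{core} gives the diameter bound and the inclusion in $\cS_\delta$, and Lemma \ref{shape} gives (iv). Evaluating $W_\eps$ at a fixed point of $\cS\cap D$ and using \eqref{Wbounds}, we see that
\[
M_\eps=\frac{\kappa\bar b}{2\pi}\ln\frac1\eps+O(1).
\]
By Lemma \ref{main}, $\mu^\eps$ has the same expansion, and in particular is positive. Finally, \eqref{Wbounds} and \eqref{three} give
\begin{equation}\label{distance}
\frac{\kappa\bar b}{2\pi}\ln_+\frac{d(x)}\eps\ge M_\eps-C\qquad(x\in\supp\zeta^\eps).
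\end{equation}
So $d$ is bounded below on $\supp\zeta^\eps$ by a positive constant independent of $\eps$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\begin{proof}
Lemmas \ref{exist}, \ref{core} and \ref{shape} give every assertion except those on $\mu^\eps$ and on the distance to $\partial D$. For these we only have to estimate $M_\eps$. Fix $\bar x\in\cS$. A Lipschitz domain satisfies the interior cone condition, so there is $\theta\in(0,1)$ such that for each small $t>0$ some $z\in D$ has $|z-\bar x|=t$ and $d(z)\ge\theta t$. As in \cite{CZZ}, take $t=(\ln\frac1\eps)^{-1/\alpha}$. Then $b(z)\ge\bar b-C/\ln\frac1\eps$, and so
\[
\frac{\kappa\bar b}{2\pi}\ln\frac t\eps-C\le W_\eps(z)\le M_\eps\le\frac{\kappa\bar b}{2\pi}\ln\frac1\eps+C .
\]
Lemma \ref{main} now gives the expansion of $\mu^\eps$, and with it $\mu^\eps>0$. Inequality \eqref{distance} holds for any $\cS$, and it shows that $d>\eta t$ on $\supp\zeta^\eps$ for some $\eta>0$ independent of $\eps$.
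\end{proof}

\begin{remark}
By \eqref{three}, $\eps^2\zeta^\eps\le f(C)$. Hence, for $\Lambda\ge f(C)$ and small $\eps$, adding the constraint $\zeta\le\Lambda\eps^{-2}$ does not change the set of maximizers. The solutions obtained here are therefore those of \cite{CZZ}. The diameter bound of Theorem \ref{thm2} holds for their solutions, and their conditional stability theorem, which we do not reprove, applies to ours.
\end{remark}

\end{document}
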